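# Deep quench optimality conditions for the double obstacle Allen–Cahn equation: a short proof by barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colli, Farshbaf-Shaker and Sprekels derived first-order optimality conditions for the Allen–Cahn equation with double obstacle potentials and a dynamic boundary condition, as limits of the conditions for logarithmic potentials. We give a short proof of their theorem that assumes no result about the nonlinear equation. Three explicit barriers bound the logarithmic term by a fixed square-integrable function, which gives existence and all uniform state estimates at once. The optimality condition then follows from one difference quotient. The proof also removes several hypotheses. As a corollary, the multiplier is supported in the contact set for positive times.

## 1. Introduction

### Previous results

The result in question is the main theorem of Colli, Farshbaf-Shaker and Sprekels [CFS, Theorem 4.7]; we use the numbering of the arXiv version. It says that every optimal control of the obstacle problem is a strong limit of optimal controls of adapted logarithmic problems, and that the optimality systems converge along subsequences.

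The only proof we know has three layers.

1. Calatroni and Colli [CC] solve the state equations by Yosida and Galerkin approximations, assuming that the surface potential dominates the bulk potential.
2. Colli and Sprekels [CS] treat the logarithmic control problem. For initial data bounded away from $\pm1$ they prove strict separation, a Lipschitz estimate in strong norms, and Fréchet differentiability of the control-to-state map.
3. In [CFS], three successive a priori estimates give bounds uniform in the quench parameter, again using domination. The adjoint state, its time derivative and the multiplier are then estimated.

Sprekels and Tröltzsch [ST] later reproved the differentiability in the second layer by Moser iteration and the implicit function theorem, still assuming domination and separated data. Later deep quench papers, such as [CFGS, CGS], follow the scheme of [CFS].

### What is new

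We replace the first two layers, and the state estimates of the third, by the pointwise bounds
$$
|\varepsilon_\alpha h'(y)|\le m,\qquad 1-|y|\ge\delta_\alpha t,\qquad |y-\tilde y|\le Ct\,\|u-\tilde u\|_\infty .
$$
Here $\varepsilon_\alpha h'(y)$ is the logarithmic term, $m\in L^2$ is independent of the quench parameter $\alpha$, and $y,\tilde y$ are the states of the controls $u,\tilde u$. All three bounds come from the weak maximum principle.

The first bound reduces the state estimates to the linear heat equation. By the second, $h''(y)=O(1/t)$, and the factor $t$ in the third cancels this singularity. We therefore need neither a linearised equation nor differentiability of the control-to-state map.

The proof gives a stronger statement than [CFS]:

- the domination condition $\varphi\le C\psi$ is dropped;
- the approximate initial data may touch $\pm1$;
- the smooth potentials need only be $C^2$;
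- the terminal targets need only be in $L^2$, with no compatibility condition.

The second point matters even for the original statement. That statement assumes only $|y_0^\alpha|<1$ a.e., whereas the differentiability theorem it relies on, [CS, Theorem 3.2], assumes $\|y_0^\alpha\|_\infty<1$. Corollary 5 adds a support property of the multiplier, a point left unproved in [CFS].

### Borrowed ideas

The adapted cost is due to Barbu [B]. The deep quench scheme, the energy estimate for the adjoint state and the two complementarity relations are from [CFS]. Constant barriers appear in [CS, Lemma 2.3]. Truncating between barriers is the classical method of sub- and supersolutions, and our pointwise bound is in the spirit of the Lewy–Stampacchia inequality [LS]. Treating bulk and boundary as one measure space is standard; see [FGGR].

## 2. Setting and theorem

Let $\Omega\subset\mathbb R^N$, $N\in\{2,3\}$, be a bounded domain with smooth boundary $\Gamma$. Put $Q=\Omega\times(0,T)$ and $\Sigma=\Gamma\times(0,T)$.

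We equip $\overline\Omega$ with the measure that is $dx$ on $\Omega$ and $d\Gamma$ on $\Gamma$. A function on $\overline\Omega$ is thus a pair $(v_\Omega,v_\Gamma)$. Both "a.e." and $\iint$ refer to the product measure on $Q\cup\Sigma$. Let
$$
H=L^2(\Omega)\times L^2(\Gamma),\qquad \mathcal H=L^2(0,T;H),
$$
$$
V_k=\{v\in H^k(\Omega)\times H^k(\Gamma):\ v_\Gamma\text{ is the trace of }v_\Omega\},\qquad V=V_1,
$$
and write $(\cdot,\cdot)$ for the inner product of $H$. Define
$$
Av=\begin{cases}-\Delta v&\text{in }\Omega,\\ \partial_{\mathbf n}v-\Delta_\Gamma v&\text{on }\Gamma,\end{cases}
\qquad
a(v,w)=\int_\Omega\nabla v\cdot\nabla w+\int_\Gamma\nabla_\Gamma v\cdot\nabla_\Gamma w ,
$$
and put $L=\partial_t+A$. Green's formula gives $(Av,w)=a(v,w)$ for $v\in V_2$ and $w\in V$. This identity extends $A$ to a map $V\to V^*$. We use the spaces
$$
\mathcal Y=H^1(0,T;H)\cap L^2(0,T;V_2),\qquad \mathcal Z=L^\infty(0,T;H)\cap L^2(0,T;V),
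$$
$$
\mathcal W(\tau,T)=H^1(\tau,T;V^*)\cap L^2(\tau,T;V),\qquad \mathcal W_0=\{\eta\in\mathcal W(0,T):\eta(0)=0\}.
$$

**Data.**

- $f_2,g_2\in C^2([-1,1])$. We put $F=f_2'$ in $\Omega$ and $F=g_2'$ on $\Gamma$.
- $U=\{u\in\mathcal H:u_-\le u\le u_+\}$, where $u_-\le u_+$ are bounded measurable functions.
- $\varphi,\psi:(0,1]\to(0,1]$ tend to $0$ as $\alpha\to0$. We put $\varepsilon_\alpha=\varphi(\alpha)$ in $\Omega$ and $\varepsilon_\alpha=\psi(\alpha)$ on $\Gamma$.
- $y_0^\alpha\in V$ and $|y_0^\alpha|\le1$ for $\alpha\in[0,1]$, and $y_0^\alpha\to y_0^0$ in $V$ as $\alpha\to0$.
- $z\in\mathcal H$, $z_T\in H$ and $\beta_1,\dots,\beta_5\ge0$. We put $(\beta,\nu)=(\beta_1,\beta_4)$ in $\Omega$ and $(\beta,\nu)=(\beta_2,\beta_5)$ on $\Gamma$.

The logarithmic potential is $h(r)=(1+r)\ln(1+r)+(1-r)\ln(1-r)$. Its derivative is odd and increasing, $h''(r)=2/(1-r^2)$, and
$$
\ln(1/\sigma)\le h'(1-\sigma)\le\ln(2/\sigma)\qquad(0<\sigma\le1).\tag{1}
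$$

**State equation.** Let $\alpha\in[0,1]$ and $u\in U$. A solution of $(E_\alpha)$ is a pair $(y,\xi)\in\mathcal Y\times\mathcal H$ with $|y|\le1$ and
$$
Ly+\xi+F(y)=u,\qquad y(0)=y_0^\alpha,\tag{$E_\alpha$}
$$
such that, almost everywhere:

- if $\alpha>0$, then $|y|<1$ and $\xi=\varepsilon_\alpha h'(y)$;
- if $\alpha=0$, then $\xi\in\partial I_{[-1,1]}(y)$, that is, $\xi\le0$ on $\{y<1\}$ and $\xi\ge0$ on $\{y>-1\}$.

Section 4 shows that there is exactly one solution. We write $y=S_\alpha u$.

**Control problems.** Put
$$
J(y,u)=\tfrac12\iint\beta(y-z)^2+\tfrac{\beta_3}2\|y(T)-z_T\|_H^2+\tfrac12\iint\nu u^2,\qquad j_\alpha(u)=J(S_\alpha u,u).
$$
Problem $(P_0)$ is to minimise $j_0$ over $U$. Given a solution $\bar u$, the adapted problem $(\widetilde P_\alpha)$ is to minimise $j_\alpha(u)+\frac12\|u-\bar u\|_{\mathcal H}^2$ over $U$.

For $\alpha>0$, the *adjoint state* of $y=S_\alpha u$ is the function $p$ that lies in $\mathcal W(\tau,T)$ for every $\tau\in(0,T)$ and solves
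$$
-\partial_tp+Ap+\big(\varepsilon_\alpha h''(y)+F'(y)\big)p=\beta(y-z),\qquad p(T)=\beta_3(y(T)-z_T).\tag{2}
$$
Finally, for $p\in\mathcal Z$ and $\eta\in\mathcal W_0$, put
$$
B_y(p,\eta)=\int_0^T\big[\langle\partial_t\eta,p\rangle+a(p,\eta)+(F'(y)p,\eta)\big]\,dt,
$$
$$
\ell_y(\eta)=\iint\beta(y-z)\eta+\beta_3\big(y(T)-z_T,\eta(T)\big).
$$

**Theorem.** *Problem $(P_0)$ has a solution. Let $\bar u$ be any solution, let $\bar y=S_0\bar u$, and let $\alpha_n\in(0,1]$ tend to $0$.*

**(i)** *Each $(\widetilde P_{\alpha_n})$ has a solution. For any choice of solutions $u_n$, with states $y_n=S_{\alpha_n}u_n$,*
$$
u_n\to\bar u\ \text{ in }\mathcal H,\qquad y_n\rightharpoonup\bar y\ \text{ in }\mathcal Y,\qquad J(y_n,u_n)+\tfrac12\|u_n-\bar u\|_{\mathcal H}^2\to J(\bar y,\bar u).
$$

**(ii)** *Each $y_n$ has a unique adjoint state $p_n$. It lies in $\mathcal Z$, and $\lambda_n=\varepsilon_{\alpha_n}h''(y_n)p_n$ defines an element of $\mathcal W_0^*$ by integration. Every subsequence has a further subsequence along which $p_n\to p$ weakly-star in $\mathcal Z$ and $\lambda_n\to\lambda$ weakly in $\mathcal W_0^*$. The limits satisfy*
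$$
\iint(p+\nu\bar u)(v-\bar u)\ge0\qquad\text{for all }v\in U,\tag{3}
$$
$$
\langle\lambda,\eta\rangle+B_{\bar y}(p,\eta)=\ell_{\bar y}(\eta)\qquad\text{for all }\eta\in\mathcal W_0.\tag{4}
$$
*Moreover, $\lambda_np_n$ is integrable, and*
$$
\lambda_np_n\ge0\ \text{ a.e.},\qquad (1-y_n^2)\lambda_n\to0\ \text{ in }\mathcal H.\tag{5}
$$

This contains [CFS, Theorem 4.7]. Weak convergence in $\mathcal Y$ implies the weak-star convergences stated there. Relations (3) and (4) are their (4.27) and (4.29), and (5) implies their (4.30) and (4.31).

As in the derivation in [CFS], the boundary component of a test function is the trace of its bulk component. The printed definition of their test space omits this condition. Remark 6 shows that it is indispensable.

## 3. Linear tools

Besides Schauder's fixed point theorem, Hopf's lemma and Hardy's inequality, we use the following textbook facts [GT, LM, S].

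**(L1)** The space $\mathcal Y$ embeds continuously in $C([0,T];V)$ and compactly in $C([0,T];H)$. The space $\mathcal W(\tau,T)$ embeds continuously in $C([\tau,T];H)$, and integration by parts in time holds in it.

**(L2)** (Lions' theorem.) If $c$ is bounded and measurable, $g\in L^2(\tau,T;H)$ and $p_T\in H$, then the problem $-\partial_tp+Ap+cp=g$, $p(T)=p_T$, has a unique solution in $\mathcal W(\tau,T)$.

**(L3)** If $g\in\mathcal H$ and $w_0\in V$, then the problem $Lw=g$, $w(0)=w_0$, has a unique solution in $\mathcal Y$, and $\|w\|_{\mathcal Y}\le C(\|g\|_{\mathcal H}+\|w_0\|_V)$.

Fact (L3) is $L^2$ maximal regularity for the nonnegative self-adjoint operator of the form $a$, once its domain is identified with $V_2$. To identify the domain, let $v\in V$ satisfy $a(v,\cdot)=(g,\cdot)$ on $V$ for some $g\in H$. Then $-\Delta v=g_\Omega$. Hence $\partial_{\mathbf n}v\in H^{-1/2}(\Gamma)$ and $-\Delta_\Gamma v=g_\Gamma-\partial_{\mathbf n}v$. Elliptic regularity gives in turn $v_\Gamma\in H^{3/2}(\Gamma)$, $v_\Omega\in H^2(\Omega)$, $\partial_{\mathbf n}v\in L^2(\Gamma)$ and $v_\Gamma\in H^2(\Gamma)$.

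**Lemma 1 (maximum principle).** *Let $w\in\mathcal Y$ and let $c\ge0$ be a constant. If $w(0)\le0$ and $Lw\le cw$ a.e. on $\{w>0\}$, then $w\le0$.*

*Proof.* We have $w^+(t)\in V$ and $a(w,w^+)=a(w^+,w^+)\ge0$. Hence
$$
\tfrac12\tfrac d{dt}\|w^+\|_H^2\le(Lw,w^+)\le c\|w^+\|_H^2 .
$$
Since $w^+(0)=0$, Gronwall's lemma gives $w^+=0$. ∎

## 4. The state equation

Put $\Lambda=\max|F'|$ and $M=\sup_{u\in U}\|u\|_\infty+\max|F|$.

**Lemma 2.** *Let $\alpha\in[0,1]$, and let $(y,\xi)$ and $(\tilde y,\tilde\xi)$ solve $(E_\alpha)$ with controls $u,\tilde u\in U$. Then*
$$
|y-\tilde y|\le te^{\Lambda t}\|u-\tilde u\|_\infty .
$$
*In particular, solutions are unique.*

*Proof.* Let $d=\|u-\tilde u\|_\infty$ and $w=y-\tilde y-d\,te^{\Lambda t}$. On $\{w>0\}$ we have $y>\tilde y$, hence $\xi\ge\tilde\xi$, and so
$$
Lw\le d+\Lambda(y-\tilde y)-d\,e^{\Lambda t}-\Lambda d\,te^{\Lambda t}\le\Lambda w .
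$$
Lemma 1 gives $w\le0$. Now exchange the two solutions. ∎

The next proposition is the heart of the proof.

**Proposition 3.** *There is a function $m\in\mathcal H$, and for each $\alpha\in(0,1]$ a number $\delta_\alpha>0$, with the following property. For every $\alpha\in(0,1]$ and $u\in U$, equation $(E_\alpha)$ has a solution, and*
$$
|y|\le1-\delta_\alpha t,\qquad|\xi|\le m\qquad\text{a.e.}\tag{6}
$$

*Proof.* We drop $\alpha$ from $\varphi$, $\psi$ and $\varepsilon$.

*Step 1: three barriers.* Let $\rho$ be the smooth solution of
$$
-\Delta\rho=M+1\ \text{ in }\Omega,\qquad\rho=0\ \text{ on }\Gamma .
$$
By Hopf's lemma, $\rho\ge c\operatorname{dist}(\cdot,\Gamma)$ for some $c>0$, so $\ln\rho\in L^2(\Omega)$. Put
$$
K=2M+2+\max_\Gamma|\partial_{\mathbf n}\rho|,\qquad\kappa=\frac1{(1+T)(1+\max\rho)} .
$$
Let $\gamma_1=\min\{\varphi,\psi\}$, $\gamma_2=\varphi$, $\gamma_3=\psi$ and $d_i=\kappa e^{-K/\gamma_i}$. Define
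$$
\theta_1=d_1t,\qquad\theta_2=d_2\,t\rho,\qquad\theta_3=d_3t-\rho .
$$
These functions lie in $\mathcal Y$ and satisfy $\theta_i(0)\le0$ and $\theta_i\le e^{-K/\gamma_i}<1$. We claim that
$$
L\theta_i+M\le\varepsilon\ln(1/\theta_i)\qquad\text{on }\{\theta_i>0\}.\tag{7}
$$
The right-hand side is positive, and it is at least $K$ wherever $\varepsilon\ge\gamma_i$. Also $d_i$, $d_it$ and $d_i\rho$ are at most $1$. The claim now follows case by case.

- For $\theta_1$, we have $\varepsilon\ge\gamma_1$ and $L\theta_1+M\le1+M\le K$ everywhere.
- The function $\theta_2$ is positive only in $Q$. There $\varepsilon=\gamma_2$ and $L\theta_2+M=d_2\rho+d_2t(M+1)+M\le K$.
- For $\theta_3$, we have $L\theta_3+M=d_3-1\le0$ in $Q$. On $\Sigma$ we have $\varepsilon=\gamma_3$ and $L\theta_3+M=d_3-\partial_{\mathbf n}\rho+M\le K$.

*Step 2: a truncated equation.* For $v\in\mathcal H$, let $\hat v$ be its pointwise truncation to $[-1+\theta_1,\,1-\theta_1]$, and put
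$$
R(v)=u-F(\hat v)-\varepsilon h'(\hat v).
$$
By (1), $|R(v)|\le M+\ln(2/\theta_1)$, and this bound lies in $\mathcal H$. Thus $R:\mathcal H\to\mathcal H$ has bounded range, and it is continuous by dominated convergence.

Send $v$ to the solution $y$ of $Ly=R(v)$, $y(0)=y_0^\alpha$. By (L3) and (L1), this map of $\mathcal H$ into itself is continuous and has relatively compact range. Schauder's theorem gives a fixed point, that is, some $y\in\mathcal Y$ with
$$
Ly=u-F(\hat y)-\varepsilon h'(\hat y),\qquad y(0)=y_0^\alpha .
$$

*Step 3: comparison.* We prove that $|y|\le1-\theta_i$ for $i=1,2,3$, in this order. Let $w=y-1+\theta_i$, so that $w(0)\le0$. On $\{w>0\}$ we have
$$
1>\hat y\ge1-\theta_i .
$$
For $i=1$ this follows from the definition of $\hat y$. For $i=2,3$ it holds because the case $i=1$ gives $\hat y=y$.

Hence $\theta_i>0$ on $\{w>0\}$, and there (1) and (7) give
$$
Lw\le M-\varepsilon\ln(1/\theta_i)+L\theta_i\le0 .
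$$
By Lemma 1, $y\le1-\theta_i$. Since $h'$ is odd and $|u-F(\hat y)|\le M$, the same argument applies to $-y$.

The case $i=1$ shows that $y$ and $\xi=\varepsilon h'(y)$ solve $(E_\alpha)$. It also gives the first bound in (6), with $\delta_\alpha=d_1$. The cases $i=2,3$, together with (1) and $\varphi,\psi\le1$, give
$$
\begin{aligned}
|\xi|&\le\varphi\ln\frac2{\theta_2}\le K+\ln\frac2{\kappa t\rho}&&\text{in }Q,\\
|\xi|&\le\psi\ln\frac2{\theta_3}\le K+\ln\frac2{\kappa t}&&\text{on }\Sigma .
\end{aligned}\tag{8}
$$
The right-hand sides define a function $m\in\mathcal H$ that depends on neither $\alpha$ nor $u$. ∎

**Lemma 4.** *Equation $(E_0)$ is solvable for every $u\in U$. Moreover, let $u_n\in U$ converge weakly in $\mathcal H$ to $u$, and let $\alpha_n>0$ either be constantly equal to $\alpha$ or tend to $\alpha=0$. Then $S_{\alpha_n}u_n\to S_\alpha u$ weakly in $\mathcal Y$ and strongly in $C([0,T];H)$.*

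*Proof.* Let $(y_n,\xi_n)$ be the solutions for $(\alpha_n,u_n)$. Since $|Ly_n|\le M+m$, the sequence $y_n$ is bounded in $\mathcal Y$ by (L3). So every subsequence has a further subsequence along which $\xi_n\rightharpoonup\xi$ in $\mathcal H$, and $y_n\to y$ weakly in $\mathcal Y$, strongly in $C([0,T];H)$ and a.e. The limits satisfy
$$
|y|\le1,\qquad Ly+\xi+F(y)=u,\qquad y(0)=y_0^\alpha .
$$

If $\alpha>0$, then $|y|\le1-\delta_\alpha t$ and $\xi_n\to\varepsilon_\alpha h'(y)$ a.e. If $\alpha=0$, then $\xi_n^+\to0$ a.e. on $\{y<1\}$ and $\xi_n^-\to0$ a.e. on $\{y>-1\}$. Since $|\xi_n|\le m$, these limits also hold in $L^2$ of the respective sets. In both cases, therefore, $(y,\xi)$ solves $(E_\alpha)$.

Taking $u_n=u$ and $\alpha_n\to0$ proves that $(E_0)$ is solvable. In general, uniqueness shows that the whole sequence converges. ∎

## 5. Optimal controls: proof of (i)

In the situation of Lemma 4, the state terms of $J$ converge and the control term is weakly lower semicontinuous. Hence
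$$
j_\alpha(u)\le\liminf_n j_{\alpha_n}(u_n),\qquad j_{\alpha_n}(v)\to j_\alpha(v)\quad\text{for each }v\in U.\tag{9}
$$

The set $U$ is weakly sequentially compact in $\mathcal H$. By (9) with constant $\alpha_n$, the functional $j_\alpha$ is weakly sequentially lower semicontinuous for $\alpha>0$. So $j_\alpha$ attains its minimum on $U$, and so does every adapted cost.

Let $\alpha_n\to0$, and let $v_n$ minimise $j_{\alpha_n}$. Along a subsequence, $v_n\rightharpoonup v^*$. For every $v\in U$, (9) gives
$$
j_0(v^*)\le\liminf_n j_{\alpha_n}(v_n)\le\lim_n j_{\alpha_n}(v)=j_0(v).
$$
Thus $(P_0)$ has a solution.

Now let $\bar u$ be any solution of $(P_0)$, and let $u_n$ solve $(\widetilde P_{\alpha_n})$. Weak compactness and (9) give
$$
\liminf_n j_{\alpha_n}(u_n)\ge\min_Uj_0=j_0(\bar u).
$$
On the other hand,
$$
j_{\alpha_n}(u_n)+\tfrac12\|u_n-\bar u\|_{\mathcal H}^2\le j_{\alpha_n}(\bar u)\longrightarrow j_0(\bar u).
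$$
Hence $u_n\to\bar u$ in $\mathcal H$, and the adapted costs tend to $j_0(\bar u)$. By Lemma 4, $y_n\to\bar y$ weakly in $\mathcal Y$ and strongly in $C([0,T];H)$. ∎

## 6. The optimality system: proof of (ii)

In Steps 1 and 2 we fix $n$ and omit it from the notation. Put $q=\varepsilon_\alpha h''(y)$. By (6),
$$
0\le q\le\frac2{\delta_\alpha t}.\tag{10}
$$

*Step 1: the adjoint state.* By (10) and (L2), problem (2) has a unique solution on every interval $(\tau,T)$ with $\tau>0$. These solutions agree where they overlap, and so define $p$.

Test (2) with $p$. Since $|y|\le1$, we get, for $0<t\le T$,
$$
\tfrac12\|p(t)\|_H^2+\int_t^T\big[a(p,p)+(qp,p)\big]\le C+(\Lambda+1)\int_t^T\|p\|_H^2 .
$$
Gronwall's lemma gives
$$
\|p\|_{\mathcal Z}^2+\iint qp^2\le C,\tag{11}
$$
with $C$ independent of $n$.

Let $\eta\in\mathcal W_0$. Since $\eta(t)=\int_0^t\partial_t\eta$ in $V^*$, Hardy's inequality gives
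$$
\int_0^T\frac{\|\eta\|_H^2}t\,dt\le\int_0^T\|\eta\|_V\,\frac{\|\eta\|_{V^*}}t\,dt\le2\|\eta\|_{L^2(0,T;V)}\|\partial_t\eta\|_{L^2(0,T;V^*)} .
$$
By (10) and (11), the product $qp\eta=(\sqrt q\,p)(\sqrt q\,\eta)$ is therefore integrable.

Test (2) with $\eta$ on $(\tau,T)$, integrate by parts in time, and let $\tau\to0$. The term $(p(\tau),\eta(\tau))$ tends to $0$, by (11) and because $\eta(0)=0$. We obtain
$$
\iint qp\,\eta+B_y(p,\eta)=\ell_y(\eta)\qquad\text{for all }\eta\in\mathcal W_0.\tag{12}
$$
In particular, $qp$ defines a bounded functional on $\mathcal W_0$.

*Step 2: the variational inequality.* Let $v\in U$ and $k=v-u$. For $s\in(0,1]$, put
$$
\eta_s=\frac{S_\alpha(u+sk)-y}s\in\mathcal Y\cap\mathcal W_0 .
$$
By Lemma 2, $|\eta_s|\le Ct$ with $C$ independent of $s$.

Write $G=\varepsilon_\alpha h'+F$, so that $G'(y)=q+F'(y)$. Subtracting the two state equations gives
$$
L\eta_s+G'(y)\eta_s=k-r_s,\qquad r_s=\eta_s\int_0^1\big[G'(y+\sigma s\eta_s)-G'(y)\big]\,d\sigma .
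$$
By (6), all arguments of $G'$ lie in $[-1+\delta_\alpha t,\,1-\delta_\alpha t]$. On this interval $G'$ is continuous and $|G'|\le2/(\delta_\alpha t)+\Lambda$. Since $|\eta_s|\le Ct$, the functions $r_s$ are bounded uniformly in $s$, and they tend to $0$ a.e. as $s\to0$.

Take $\eta=\eta_s$ in (12). By dominated convergence,
$$
\ell_y(\eta_s)=\iint\big(L\eta_s+G'(y)\eta_s\big)p=\iint(k-r_s)p\longrightarrow\iint kp .
$$
Since $J$ is quadratic and $\eta_s$ is uniformly bounded, the difference quotient of the adapted cost between $u$ and $u+sk$ equals
$$
\ell_y(\eta_s)+\iint(\nu u+u-\bar u)k+O(s).
$$
It is nonnegative because $u$ is a minimiser. Letting $s\to0$ and restoring the index, we get
$$
\iint(p_n+\nu u_n+u_n-\bar u)(v-u_n)\ge0\qquad\text{for all }v\in U.\tag{13}
$$

*Step 3: the limit.* By (11), every subsequence has a further subsequence along which $p_n\to p$ weakly-star in $\mathcal Z$. Since $u_n\to\bar u$ strongly, (13) gives (3).

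Fix $\eta\in\mathcal W_0$. Since $y_n\to\bar y$ in $C([0,T];H)$ and $F'$ is bounded and continuous, we have $F'(y_n)\eta\to F'(\bar y)\eta$ in $\mathcal H$. Hence (12) gives
$$
\iint\lambda_n\eta=\ell_{y_n}(\eta)-B_{y_n}(p_n,\eta)\longrightarrow\ell_{\bar y}(\eta)-B_{\bar y}(p,\eta).
$$
The limit is a bounded linear functional of $\eta$, which we call $\lambda$. Then (4) holds. As $\mathcal W_0$ is a Hilbert space, $\lambda_n\to\lambda$ weakly in $\mathcal W_0^*$.

Finally,
$$
\lambda_np_n=\varepsilon_{\alpha_n}h''(y_n)p_n^2,\qquad(1-y_n^2)\lambda_n=2\varepsilon_{\alpha_n}p_n .
$$
Together with (11), these identities give the integrability of $\lambda_np_n$ and (5). The theorem is proved. ∎

## 7. Two complements

Neither result in this section is used in the proof of the theorem.

Before their formula (4.31), the authors of [CFS] remark that $\lambda$ should be concentrated on the contact set $\{|\bar y|=1\}$, but that they cannot prove this. For positive times, it follows from (8).

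**Corollary 5.** *The state $\bar y$ is continuous on $\overline\Omega\times(0,T]$, and $y_n\to\bar y$ uniformly on $\overline\Omega\times[\tau,T]$ for every $\tau>0$. If $\eta\in\mathcal W_0$ vanishes a.e. outside a compact subset of*
$$
\{(x,t)\in\overline\Omega\times(0,T]:\ |\bar y(x,t)|<1\},
$$
*then $\langle\lambda,\eta\rangle=0$.*

*Proof.* For $0<t\le T$, the spectral theorem gives $\|e^{-tA}g\|_H\le\|g\|_H$ and $\|e^{-tA}g\|_{V_2}\le Ct^{-1}\|g\|_H$. By interpolation,
$$
\|e^{-tA}g\|_{H^{7/4}(\Omega)}\le Ct^{-7/8}\|g\|_H .
$$
By (8), $\|Ly_n(t)\|_H\le C(1+|\ln t|)$. Duhamel's formula therefore bounds $y_n(t)$ in $H^{7/4}(\Omega)$, uniformly in $n$ and in $t\in[\tau,T]$.

Since $N\le3$,
$$
\|w\|_{C(\overline\Omega)}\le C\|w\|_{H^{13/8}(\Omega)}\le C\|w\|_{L^2(\Omega)}^{1/14}\|w\|_{H^{7/4}(\Omega)}^{13/14}.
$$
Apply this to $y_n(t)-y_n(t')$ and to $y_n(t)-y_l(t)$. Because $y_n$ converges in $C([0,T];H)$, the bulk components are continuous and converge uniformly on $\overline\Omega\times[\tau,T]$. The boundary components are their restrictions to $\Gamma$. This proves the first assertion.

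On the given compact set, $h''(y_n)$ is therefore bounded uniformly for large $n$. So $|\lambda_n|\le C\varepsilon_{\alpha_n}|p_n|$ there, and $\iint\lambda_n\eta\to0$ by (11). ∎

**Remark 6 (the test space).** Formulas (4.13)–(4.14) of [CFS] define test functions as pairs $(\eta_\Omega,\eta_\Gamma)$ without stating that $\eta_\Gamma$ is the trace of $\eta_\Omega$. The integration by parts leading to their (4.28) uses this condition. Their pairs that satisfy it embed continuously in our $\mathcal W_0$, so the theorem covers all of them.

For pairs that violate the condition, the adjoint identity is false in general. Take $U=\{0\}$, $f_2=g_2=0$, $y_0^\alpha=0$, $\beta_1=\beta_2=1$ and $\beta_3=0$. Then all states vanish. With $\rho$ as in Proposition 3, put
$$
p^*=(T-t)\rho,\qquad z=\partial_tp^*-Ap^* .
$$
By (11), $\lambda_n=2\varepsilon_{\alpha_n}p_n\to0$ in $\mathcal H$. By (2), $(-\partial_t+A)(p_n-p^*)=-\lambda_n$ with zero final value, so $p_n\to p^*$ in $\mathcal Z$. Since $p^*=0$ on $\Sigma$, identity (4) for the pair $(\eta_\Omega,\eta_\Gamma)=(0,t)$ would read
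$$
0=\int_0^Tt(T-t)\,dt\int_\Gamma\partial_{\mathbf n}\rho\,d\Gamma .
$$
This is false, because $\int_\Gamma\partial_{\mathbf n}\rho=\int_\Omega\Delta\rho<0$.
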